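\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Semi}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Vit}{\mathbb{V}}
\newcommand{\Trop}{\mathbb{T}}
\newcommand{\Lukas}{\mathbb{L}}
\newcommand{\Doubt}{\mathbb{D}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\FO}{FO}
\DeclareMathOperator{\Lit}{Lit}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}

\title{Short Proofs of Preservation Theorems\\ in Semiring Semantics}
\author{Claude}
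\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinke, Dawar, Gr\"adel and Pago showed that the preservation theorems for homomorphisms, extensions and subinterpretations hold over every lattice semiring. We give one short proof of all three, for sentences and for sets of sentences. The value of a sentence is recovered from the two-valued cuts of an interpretation, and a single diagram argument does the rest. The only outside result needed is the classical compactness theorem.

We also reprove their second main result, the extension preservation theorem for finite interpretations over the Viterbi, tropical and {\L}ukasiewicz semirings and over all lattice semirings with at least three elements. One induction on formulae replaces the two analyses of evaluation strategies in the original proof. It yields an explicit existential sentence that is the same for all these semirings.
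\end{abstract}

\section{Introduction}

\noindent{\bf Preservation theorems. }
Up to logical equivalence, the first-order sentences preserved under homomorphisms, extensions and substructures are the existential-positive, the existential and the universal ones, respectively. Over finite structures the first of these characterisations survives, by a theorem of Rossman~\cite{Rossman}, whereas the other two fail~\cite{Tait,DawarSan}. Versions for many-valued logics have been obtained by Badia et al.~\cite{Badia} and by Carr~\cite{Carr}, among others.

\medskip\noindent{\bf Semiring semantics. }
In semiring semantics~\cite{GreenKarTan,GraedelTan}, literals carry values from a commutative semiring, and a sentence counts as preserved if its value does not decrease. The main theorem of Brinke, Dawar, Gr\"adel and Pago~\cite[Theorem~4.1]{BDGP} states that all three characterisations hold over every lattice semiring. Their proof, the only previous one we know of, first passes to the three-element lattice by means of weakly separating homomorphisms from~\cite{BDGMN}. It then uses two compactness theorems for semiring semantics~\cite{BDGMN,Mrkonjic} and three amalgamation lemmas. After each amalgamation, one of the interpretations has to be modified before the preservation hypothesis applies.

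Their second main result~\cite[Theorems~5.2 and~5.4]{BDGP} is that, for many semirings other than the Boolean one, the extension preservation theorem holds in the finite. It is proved by translating evaluation strategies between universes of different sizes, with one construction for the Viterbi and {\L}ukasiewicz semirings and another for lattices.

\medskip\noindent{\bf Contributions. }
We prove both results at full strength, without using any lemma from~\cite{BDGP,BDGMN,Mrkonjic}.
\begin{itemize}
\item The main theorem is proved in Section~\ref{sec:lattice}. A direct application of the distributive law (Lemma~\ref{lem:cuts}) takes the place of the separating homomorphisms. No semiring compactness theorem, elementary extension or amalgamation is needed. The classical preservation theorems are not assumed either; they come out as the Boolean case.
\item The finite theorem is proved in Section~\ref{sec:finite}. Its core is one structural induction (Lemma~\ref{lem:support}), which works whether or not multiplication is idempotent. Evaluation strategies, polynomial semirings and the special treatment of the value $1$ are no longer required.
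\end{itemize}
As a by-product, we show that the subinterpretation preservation theorem fails in the finite over every lattice semiring. This answers, for lattices, a question raised in the conclusion of~\cite{BDGP}.

Several of the ideas are borrowed. Cuts come from fuzzy set theory~\cite{Zadeh} and have been used to reduce multi-valued to two-valued model checking~\cite{KonPen,BrunsGod}. Treating negated relation symbols as new symbols is a standard device of partial logic, see e.g.~\cite{Feferman}. Lemma~\ref{lem:separation} is the textbook diagram argument, cf.~\cite[Section~3.1]{TentZie}. From~\cite{BDGP} we take the insight that, for lattices, it suffices to know when a three-valued interpretation yields $1$. In the finite case we also take from there the padding by small values and the relativised sentences. The universal step of Lemma~\ref{lem:support} is related to the copying of substrategies in~\cite[Section~7]{BDGP}.

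\section{Semiring Semantics and Preservation}

We work in the setting of~\cite{BDGP}. The vocabulary $\tau$ is relational, universes are non-empty, and formulae are in negation normal form. The constants $\top$ and $\bot$ are allowed, as the empty conjunction and disjunction. The classes $\Sigma_1$ and $\Pi_1$ consist of the sentences $\exists\bar x\,\eta$ and $\forall\bar x\,\eta$ with $\eta$ quantifier-free, and $\Sigma_1^+$ consists of the $\Sigma_1$-sentences without negation. We write $\Lit_A$ for the set of literals $R\bar a$ and $\neg R\bar a$ over a set $A$, and $\FO_A$ for the formulae whose free variables have been replaced by elements of $A$.

Semirings are commutative, satisfy $0\neq1$, and are partially ordered by the natural order, in which $s\le t$ means that $s+r=t$ for some $r$. Both operations are monotone. All our semirings are \emph{absorptive}, that is, $s+st=s$. Hence addition is the supremum, $1$ is the greatest element, and $st\le s$. We consider the following ones.
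\begin{itemize}
\item A \emph{lattice semiring} is a complete lattice $\calL$, with operations $\sqcup$ and $\sqcap$, that is completely distributive: for every family $(D_i)_{i\in I}$ of subsets of $\calL$,
\begin{equation}\label{eq:cd}
\bigsqcap_{i\in I}\bigsqcup D_i=\bigsqcup\Bigl\{\,\bigsqcap_{i\in I}p_i \Bigm| p_i\in D_i\text{ for all }i\in I\Bigr\}.
\end{equation}
Every finite distributive lattice with $0\ne1$ is an example, including the two-element lattice $\Bool$.
\item The Viterbi semiring is $\Vit=([0,1],\max,\cdot\,)$, the tropical semiring is $\Trop=([0,\infty],\min,+)$, the {\L}ukasiewicz semiring is $\Lukas=([0,1],\max,\max(s+t-1,0))$, and the semiring of doubt is $\Doubt=([0,1],\min,\min(s+t,1))$. In each of these four, the natural order is linear and dense.
\end{itemize}

\begin{definition}[Interpretations]
An \emph{annotation} over $A$ is any map $\pi\colon\Lit_A\to\Semi$. It determines a value $\pi\val\phi$ for each $\phi\in\FO_A$: equalities, inequalities, $\top$ and $\bot$ get their truth value $0$ or $1$, the symbols $\vee,\exists$ are read as sums, and $\wedge,\forall$ as products. For a set $\Phi$, put $\pi\val\Phi=\prod_{\phi\in\Phi}\pi\val\phi$.

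We call $\pi$ an \emph{$\Semi$-interpretation} if it is model-defining, meaning that for each atom $\alpha\in\Lit_A$ exactly one of $\pi(\alpha),\pi(\neg\alpha)$ is $0$. We write $\Phi\equiv_\Semi\Psi$ if $\Phi$ and $\Psi$ have the same value in every $\Semi$-interpretation.
\end{definition}

Infinite sums and products will occur only in lattice semirings, where they are suprema and infima. Values are monotone in the annotation and invariant under renaming the elements.

\begin{definition}[Preservation]
Let $\pi$ and $\pi'$ be $\Semi$-interpretations over $A$ and $A'$. A map $g\colon A\to A'$ is a \emph{homomorphism} if $\pi(R\bar a)\le\pi'(Rg(\bar a))$ for all atoms $R\bar a$.\footnote{In~\cite{BDGP} the left-hand side is summed over all tuples with the same image. This is the same condition when sums are suprema.} For $\varnothing\ne B\subseteq A$, the restriction $\pi|_B$ of $\pi$ to $\Lit_B$ is a \emph{subinterpretation} of $\pi$, and $\pi$ is an \emph{extension} of $\pi|_B$.

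A set $\Phi$ of sentences is \emph{preserved under homomorphisms, extensions} or \emph{subinterpretations} in $\Semi$ if $\pi\val\Phi\le\pi'\val\Phi$ whenever, respectively, there is a homomorphism from $\pi$ to $\pi'$, $\pi'$ is an extension of $\pi$, or $\pi'$ is a subinterpretation of $\pi$.
\end{definition}

\begin{lemma}\label{lem:easy}
Subsets of $\Sigma_1^+$, $\Sigma_1$ and $\Pi_1$ are preserved under homomorphisms, extensions and subinterpretations, respectively.
\end{lemma}

\begin{proof}
If $\eta$ has no quantifiers or negations and $g$ is a homomorphism, then $\pi\val{\eta(\bar a)}\le\pi'\val{\eta(g(\bar a))}$ by monotonicity, and we take suprema. Under restriction, quantifier-free formulae keep their values while the quantifiers range over fewer tuples. This can only lower a sum and only raise a product. The claims pass from sentences to sets by monotonicity of products.
\end{proof}

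\section{The Three Theorems for Lattice Semirings}\label{sec:lattice}

\begin{theorem}[\cite{BDGP}]\label{thm:main}
For every lattice semiring $\calL$, a set $\Phi$ of sentences is preserved under homomorphisms, extensions or subinterpretations in $\calL$ exactly when $\Phi\equiv_\calL\Psi$ for a subset $\Psi$ of $\Sigma_1^+$, $\Sigma_1$ or $\Pi_1$, respectively. If $\Phi$ consists of one sentence, then $\Psi$ can be chosen to consist of one sentence.
\end{theorem}

We first translate equivalence and preservation into two-valued statements about sets of literals. Such sets are classical structures, so ordinary compactness applies to them. Fix $\calL$ for the rest of the section.

\subsection{Reduction to Sets of Literals}

For $X\subseteq\Lit_A$, write $X\models\phi$ if $\phi$ is true over the universe $A$ when exactly the literals in $X$ count as true. The universe is regarded as part of $X$. Since formulae are in negation normal form, this relation is \emph{monotone}: if $X\models\phi$ and $X\subseteq X'\subseteq\Lit_A$, then $X'\models\phi$.

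\begin{definition}
A set $X\subseteq\Lit_A$ is \emph{admissible} if it contains at most one literal of each pair $\alpha,\neg\alpha$. When $\calL\cong\Bool$, we require exactly one. The \emph{cut} of an $\calL$-interpretation $\pi$ at $p\in\calL$ is $\pi^p=\{L\in\Lit_A\mid\pi(L)\ge p\}$.
\end{definition}

As $\pi$ is model-defining, $\pi^p$ is admissible for every $p\ne0$.

\begin{lemma}[Cuts]\label{lem:cuts}
For every $\calL$-interpretation $\pi$ and every set $\Phi$ of sentences,
\[
\pi\val\Phi=\bigsqcup\{p\ne0\mid\pi^p\models\Phi\}.
\]
In particular, if $\Phi$ and $\Psi$ hold in the same admissible sets, then $\Phi\equiv_\calL\Psi$.
\end{lemma}

\begin{proof}
For $\phi\in\FO_A$, the set $D(\phi)=\{p\in\calL\mid\pi^p\models\phi\}$ is downward closed by monotonicity. We show by induction that $\pi\val\phi=\bigsqcup D(\phi)$. For a literal $L$ we have $D(L)=\{p\mid p\le\pi(L)\}$. For equalities, inequalities, $\top$ and $\bot$, the set $D(\phi)$ is $\calL$ if $\phi$ is true and empty otherwise. For $\vee$ and $\exists$, it is the union of the sets $D_i$ belonging to the immediate instantiated subformulae, and $\bigsqcup_i\bigsqcup D_i=\bigsqcup\bigcup_iD_i$. For $\wedge$ and $\forall$, it is their intersection, and
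\[
\bigsqcap_i\bigsqcup D_i=\bigsqcup\bigcap_iD_i
\]
by~\eqref{eq:cd}. Indeed, every meet $\bigsqcap_ip_i$ with $p_i\in D_i$ lies in all the $D_i$, and every $p\in\bigcap_iD_i$ is such a meet, with $p_i=p$. The same step handles a non-empty set $\Phi$, and for $\Phi=\varnothing$ both sides are $1$. Finally, omitting $0$ does not change a supremum.
\end{proof}

Conversely, every admissible $X$ is the cut at $1$ of an interpretation $\pi_X$. If $\calL\not\cong\Bool$, fix $\epsilon\in\calL$ with $0<\epsilon<1$. Let $\pi_X$ map the literals in $X$ to $1$ and their complements to $0$. If neither the atom $\alpha$ nor $\neg\alpha$ is in $X$, which cannot happen for $\Bool$, put $\pi_X(\alpha)=\epsilon$ and $\pi_X(\neg\alpha)=0$. All values lie in a finite chain. There a supremum is $1$ just when some term is $1$, and an infimum is $1$ just when all terms are. Hence
\begin{equation}\label{eq:one}
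\pi_X\val\Phi=1\iff X\models\Phi.
\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $X\subseteq\Lit_A$ and $Y\subseteq\Lit_B$ be admissible, let $g\colon A\to B$, and put $Z=\{L\in\Lit_A\mid g(L)\in Y\}$.
\begin{enumerate}[(1)]
\item If $\Phi$ is preserved under homomorphisms and every atom in $X$ belongs to $Z$, then $X\models\Phi$ implies $Y\models\Phi$.
\item If $\Phi$ is preserved under extensions, $g$ is injective and $X\subseteq Z$, then $X\models\Phi$ implies $Y\models\Phi$.
\item If $\Phi$ is preserved under subinterpretations, $g$ is injective and $Z\subseteq X$, then $Y\models\Phi$ implies $X\models\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $X'=X\cup\{\neg\alpha\mid\alpha\text{ is an atom not in }X\}$. This set is admissible and satisfies $\Phi$ by monotonicity. As $\pi_{X'}$ is $0$ on all atoms outside $X$, the map $g$ is a homomorphism from $\pi_{X'}$ to $\pi_Y$. Now apply~\eqref{eq:one}.

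If $g$ is injective, then $Z$ is admissible and $g$ is an isomorphism from $\pi_Z$ to a subinterpretation of $\pi_Y$. By monotonicity and~\eqref{eq:one}, the truth of $\Phi$ therefore passes from $X$ to $Z$ to $Y$ in (2), and from $Y$ to $Z$ to $X$ in (3).
\end{proof}

\subsection{The Diagram Argument}

The next lemma is about classical structures. Let $\Lambda$ be a set of quantifier-free formulae. A \emph{$\Lambda$-map} from $\frA$ to $\frB$ is a map $g$ such that $\frA\models\lambda(\bar a)$ implies $\frB\models\lambda(g(\bar a))$ for all $\lambda\in\Lambda$ and all $\bar a$. A \emph{$\Lambda$-sentence} has the form $\exists\bar x\,\eta$, where $\eta$ is built with $\wedge$ and $\vee$ from members of $\Lambda$, with arbitrary variables substituted.

\begin{lemma}[Separation]\label{lem:separation}
Let $\Gamma$ and $\Delta$ be theories such that there is no $\Lambda$-map from a model of $\Gamma$ to a model of $\Delta$. Then $\Gamma\models\theta$ and $\Delta\models\neg\theta$ for some $\Lambda$-sentence $\theta$.
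\end{lemma}

\begin{proof}
Let $\frA\models\Gamma$ and regard its elements as new constants. The set of all $\lambda(\bar a)$ with $\lambda\in\Lambda$ that are true in $\frA$ is inconsistent with $\Delta$, because a common model would provide a $\Lambda$-map. By compactness, some finite conjunction $\delta(\bar a)$ of them is inconsistent with $\Delta$. So $\theta_\frA=\exists\bar x\,\delta(\bar x)$ is true in $\frA$, and $\Delta\models\neg\theta_\frA$.

The theory $\Gamma\cup\{\neg\theta_\frA\mid\frA\models\Gamma\}$ has no model. By compactness again, $\Gamma$ entails a finite disjunction of sentences $\theta_\frA$. Let $\theta$ be its prenex form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:easy}. For the other, add to $\tau$ a symbol $R^-$ of the same arity for each $R\in\tau$. View $X\subseteq\Lit_A$ as the classical structure in which $R$ is $\{\bar a\mid R\bar a\in X\}$ and $R^-$ is $\{\bar a\mid\neg R\bar a\in X\}$. Then $X\models\phi$ says that this structure satisfies the sentence $\hat\phi$ obtained by writing $R^-$ for $\neg R$. The admissible sets are the models of the theory $T$ consisting of the sentences $\forall\bar x\,\neg(R\bar x\wedge R^-\bar x)$ and, if $\calL\cong\Bool$, also $\forall\bar x\,(R\bar x\vee R^-\bar x)$.

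Fix $\phi\in\Phi$, and put $T_1=T\cup\{\hat\psi\mid\psi\in\Phi\}$ and $T_0=T\cup\{\neg\hat\phi\}$. Choose $\Lambda,\Gamma,\Delta$ as follows, with $R$ ranging over $\tau$.
\[
\begin{array}{l|l|c|c}
\Phi\text{ is preserved under}&\Lambda&\Gamma&\Delta\\\hline
\text{(1) homomorphisms}&R\bar x&T_1&T_0\\
\text{(2) extensions}&R\bar x,\ R^-\bar x,\ x\ne y&T_1&T_0\\
\text{(3) subinterpretations}&\neg R\bar x,\ \neg R^-\bar x,\ x\ne y&T_0&T_1
\end{array}
\]
In each row, the $\Lambda$-maps from $X$ to $Y$ are exactly the maps $g$ in the corresponding part of Lemma~\ref{lem:transfer}. By that lemma, none of them leads from a model of $\Gamma$ to a model of $\Delta$. Let $\theta$ be given by Lemma~\ref{lem:separation}.

In rows (1) and (2), $\theta$ equals $\hat\chi_\phi$ for a sentence $\chi_\phi$ in $\Sigma_1^+$ and in $\Sigma_1$, respectively. In row~(3), the negation normal form of $\neg\theta$ is universal and is built from $R\bar x$, $R^-\bar x$ and $x=y$ without negation, so it equals $\hat\chi_\phi$ for some $\chi_\phi\in\Pi_1$. In all cases $T_1\models\hat\chi_\phi$ and $T_0\models\neg\hat\chi_\phi$. In other words, for every admissible $X$,
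\[
X\models\Phi\ \Longrightarrow\ X\models\chi_\phi\ \Longrightarrow\ X\models\phi.
\]
Thus $\Phi$ and $\Psi=\{\chi_\phi\mid\phi\in\Phi\}$ hold in the same admissible sets, and $\Phi\equiv_\calL\Psi$ by Lemma~\ref{lem:cuts}. If $\Phi$ is a singleton, so is $\Psi$.
\end{proof}

\section{Preservation on Finite Interpretations}\label{sec:finite}

In the finite case the existential sentence can be written down in advance. For a formula $\phi$, define $k(\phi)$ as follows. If $\phi$ is atomic or negated atomic, $k(\phi)$ is its number of argument places, with $k(\top)=k(\bot)=0$. Further,
\begin{gather*}
k(\phi\vee\theta)=k(\phi\wedge\theta)=k(\phi)+k(\theta),\\
k(\exists y\,\theta)=k(\theta)+1,\qquad k(\forall y\,\theta)=k(\theta)+k(\theta)^2.
\end{gather*}
For a sentence $\psi$, let $\psi^{(m)}$ be the quantifier-free formula obtained by expanding every $\exists$ into a disjunction, and every $\forall$ into a conjunction, over new variables $x_1,\dots,x_m$. Put
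\[
\psi^{\le n}=\exists x_1\dots\exists x_n\bigvee_{1\le m\le n}\Bigl(\psi^{(m)}\wedge\bigwedge_{1\le i<j\le m}x_i\ne x_j\Bigr).
\]
At distinct elements $a_1,\dots,a_m$, the formula $\psi^{(m)}$ takes the value that $\psi$ has in the restriction to $\{a_1,\dots,a_m\}$. So for every finite interpretation $\pi$ over $A$,
\begin{equation}\label{eq:rel}
\pi\val{\psi^{\le n}}=\bigsqcup\{\pi|_B\val\psi\mid B\subseteq A,\ 1\le|B|\le n\}.
\end{equation}

\begin{theorem}[cf.~\cite{BDGP}]\label{thm:finite}
Let $\Semi$ be one of $\Vit,\Trop,\Lukas,\Doubt$, or a bounded distributive lattice with at least three elements. For a sentence $\psi$ and $n=k(\psi)+1$, the following are equivalent over finite $\Semi$-interpretations:
\begin{enumerate}[(1)]
\item $\psi$ is preserved under extensions;
\item $\psi$ is equivalent to $\psi^{\le n}$;
\item $\psi$ is equivalent to a $\Sigma_1$-sentence.
\end{enumerate}
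\end{theorem}

The proof has two steps. Call an element \emph{blank} in an annotation if every literal that mentions it, positive or negative, has value $0$. We first show that, in the presence of enough blank elements, a bounded set of elements already guarantees the value of a formula. We then show that adding blank elements does not lower the value of a sentence preserved under extensions, as long as there is a non-zero value below it.

\subsection{Bounded Supports}

Let $\Semi$ be absorptive and linearly ordered. Let $\rho$ be an annotation over a finite set $C$, and let $N\subseteq C$ be a set of $n$ blank elements.

\begin{definition}[Support]
A \emph{test} for $U\subseteq C$ is an annotation $\sigma$ over a set $B$ with $U\subseteq B\subseteq C$ and $|B|=n$ such that $\sigma(L)\ge\rho(L)$ for all $L\in\Lit_U$. The set $U$ \emph{supports} $\phi\in\FO_C$ if it contains all elements occurring in $\phi$, and $\sigma\val\phi\ge\rho\val\phi$ for every test $\sigma$ for $U$.
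\end{definition}

A test for $U$ is also a test for every subset of $U$.

\begin{lemma}[Bounded Support]\label{lem:support}
Every $\phi\in\FO_C$ with $k(\phi)<n$ has a support of size at most $k(\phi)$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. Note that $k$ is unchanged by instantiating variables, does not increase on passing to subformulae, and bounds the number of elements occurring in a formula.

An atomic or negated atomic formula is supported by the set of its elements. For $\vee$ and $\wedge$, take the union of the two supports. If $\phi$ is $\exists y\,\theta(y)$ or $\forall y\,\theta(y)$, choose for each $c\in C$ a support $U_c$ of $\theta(c)$ with $|U_c|\le k(\theta)$. In the existential case, linearity gives some $c$ with $\rho\val\phi=\rho\val{\theta(c)}$, and $U_c\cup\{c\}$ supports $\phi$.

In the universal case, pick $b\in N$ that does not occur in $\phi$, and put
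\[
t=\rho\val{\theta(b)},\qquad W=U_b\setminus\{b\},\qquad U=W\cup\bigcup_{c\in W}U_c.
\]
Then $W$ contains all elements of $\phi$, and $|U|\le k(\theta)+k(\theta)^2$. Let $\sigma$ be a test for $U$, over a set $B$. We make three observations.
\begin{enumerate}[(a)]
\item For $c\in W$ we have $\sigma\val{\theta(c)}\ge\rho\val{\theta(c)}$, since $\sigma$ is a test for $U_c$.
\item For $c\in B\setminus W$ we have $\sigma\val{\theta(c)}\ge t$. To see this, let $\sigma'$ be the copy of $\sigma$ under the permutation of $C$ that exchanges $b$ and $c$. This permutation fixes $W$ pointwise, so the universe of $\sigma'$ contains $W\cup\{b\}\supseteq U_b$. On literals over $W$ we have $\sigma'=\sigma\ge\rho$, and on literals that mention $b$ the annotation $\rho$ is $0$. Hence $\sigma'$ is a test for $U_b$, and $\sigma\val{\theta(c)}=\sigma'\val{\theta(b)}\ge t$.
\item For $c\in N\setminus W$ we have $\rho\val{\theta(c)}=t$, since exchanging the blank elements $b$ and $c$ changes neither $\rho$ nor $\phi$.
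\end{enumerate}
Now $|B\setminus W|=n-|W|\le|N\setminus W|$, and further factors can only lower a product. Therefore
\[
\sigma\val\phi\ \ge\ t^{|B\setminus W|}\prod_{c\in W}\rho\val{\theta(c)}\ \ge\prod_{c\in W\cup N}\rho\val{\theta(c)}\ \ge\ \rho\val\phi.\qedhere
\]
\end{proof}

\subsection{Extension Preservation}

\begin{lemma}[Padding]\label{lem:padding}
Let $\Semi$ be absorptive and linearly ordered, let $\psi$ be preserved under extensions of finite $\Semi$-interpretations, and let $n=k(\psi)+1$. If $\pi$ is a finite $\Semi$-interpretation and $0<\epsilon<\pi\val\psi$ for some $\epsilon\in\Semi$, then $\pi\val\psi\le\pi\val{\psi^{\le n}}$.
\end{lemma}

\begin{proof}
Let $A$ be the universe of $\pi$. By~\eqref{eq:rel} we may assume $|A|>n$. Let $C=A\cup N$ for a set $N$ of $n$ new elements, and extend $\pi$ to $C$ in two ways. The annotation $\rho$ gives every new literal the value $0$. The interpretation $\pi'$ gives new atoms the value $\epsilon$ and their negations the value $0$. By induction,
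\[
\pi'\val\phi\le\max(\rho\val\phi,\epsilon)\qquad\text{for all }\phi\in\FO_C,
\]
where the step for products uses $\max(s,\epsilon)\cdot\max(s',\epsilon)\le\max(ss',\epsilon)$. Since $\epsilon<\pi\val\psi\le\pi'\val\psi$, it follows that $\pi\val\psi\le\rho\val\psi$.

The elements of $N$ are blank in $\rho$, so by Lemma~\ref{lem:support} some $n$-element set $B\subseteq C$ contains a support of $\psi$. As $|A|>n$, there is an injection $f\colon B\to A$ that fixes $B\cap A$ pointwise. Define $\sigma(L)=\pi(f(L))$ for $L\in\Lit_B$. Then $\sigma$ agrees with $\rho$ on literals over $B\cap A$, and $\rho$ is $0$ on all other literals over $B$. So $\sigma$ is a test for the support, and
\[
\pi\val\psi\le\rho\val\psi\le\sigma\val\psi=\pi|_{f(B)}\val\psi\le\pi\val{\psi^{\le n}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is Lemma~\ref{lem:easy}. Assume that $\psi$ is preserved under extensions. By~\eqref{eq:rel}, $\pi\val{\psi^{\le n}}\le\pi\val\psi$ for every finite $\pi$.

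In $\Vit,\Trop,\Lukas$ and $\Doubt$, the converse inequality is trivial if $\pi\val\psi=0$. Otherwise it follows from Lemma~\ref{lem:padding}, because the order is dense.

If $\Semi$ is a lattice, choose $0<\epsilon<1$. Then $\{0,\epsilon,1\}$ is a linearly ordered subsemiring, in which $\psi$ is still preserved. For finite interpretations into it, Lemma~\ref{lem:padding} and the inequality above show that $\psi$ has value $1$ exactly when $\psi^{\le n}$ does. By~\eqref{eq:one}, the two sentences hold in the same admissible sets over finite universes. Now let $\pi$ be any finite $\Semi$-interpretation, and disregard the relation symbols that do not occur in $\psi$. The finitely many values of $\pi$, together with $0,\epsilon,1$, generate a finite distributive sublattice. Lemma~\ref{lem:cuts}, applied in this sublattice, gives $\pi\val\psi=\pi\val{\psi^{\le n}}$.
\end{proof}

\subsection{Failure of Subinterpretation Preservation}

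Cuts also show that Theorem~\ref{thm:finite} has no universal counterpart for lattices. Here we use Tait's theorem~\cite{Tait} (see also~\cite{DawarSan}): over some finite relational vocabulary $\tau$ there is a sentence $\chi$ whose finite models are closed under substructures, but which no $\Pi_1$-sentence defines among finite structures.

\begin{proposition}\label{prop:failure}
For every lattice semiring $\calL$, the sentence $\psi=\chi\wedge\bigwedge_{R\in\tau}\forall\bar x\,(R\bar x\vee\neg R\bar x)$ is preserved under subinterpretations of finite $\calL$-interpretations, but is not equivalent on them to any $\Pi_1$-sentence.
\end{proposition}

\begin{proof}
An admissible set satisfies $\psi$ just when it is the set of all true literals of a classical model of $\chi$. Over finite universes this property passes to restrictions. Since $(\pi|_B)^p=\pi^p\cap\Lit_B$, Lemma~\ref{lem:cuts} yields $\pi\val\psi\le\pi|_B\val\psi$. On $\{0,1\}$-valued interpretations, $\psi$ takes the classical truth value of $\chi$, so an equivalent $\Pi_1$-sentence would contradict the choice of $\chi$.
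\end{proof}

\section{Conclusion}

Over a lattice semiring, a sentence is determined by the admissible sets of literals that satisfy it. This turns the three preservation theorems into instances of one classical separation argument. In the finite, a third truth value lets an extension imitate blank elements, and these bound the number of elements needed to secure the value of a sentence. The bound $k(\psi)+1$ is at most doubly exponential in the length of $\psi$ and does not depend on the semiring.

The proof for $\Vit,\Trop,\Lukas$ and $\Doubt$ applies unchanged to every linearly ordered absorptive semiring without a least non-zero element. We leave open whether the extension preservation theorem holds in the finite for every absorptive semiring other than $\Bool$.

\end{document}
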